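\documentclass[10pt,a4paper]{amsart}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Yes}{\textit{Yes}}
\newcommand{\No}{\textit{No}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\spe}{\spc_{\mathrm{ess}}}
\newcommand{\Xs}{\Xi_{\mathrm{sp}}}
\newcommand{\Xe}{\Xi_{\mathrm{e}\text{-}\mathrm{sp}}}
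\newcommand{\Xp}{\Xi^N_{\mathrm{sp},\epsilon}}
\newcommand{\Xz}{\Xi^z_{\mathrm{sp}}}
\newcommand{\Om}[1]{\Omega_{\mathrm{#1}}}

\begin{document}

\title[Computing spectra - a short proof]{Computing spectra - A short proof of the classification in the Solvability Complexity Index hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the classification of the bounded computational spectral problem, due to J.~Ben-Artzi, M.~J.~Colbrook, A.~C.~Hansen, O.~Nevanlinna and M.~Seidel \cite[Theorem 7.5]{BCHNS}. An algorithm reads finitely many matrix entries of an operator $A\in\mathcal B(l^2(\N))$. One asks how many successive limits of such algorithms are needed to find the spectrum, the essential spectrum or a pseudospectrum of $A$, or to decide whether a given point is in the spectrum. This number is the Solvability Complexity Index (SCI). The best known case is that
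\[
\spc(A)=\lim_{n_3\to\infty}\lim_{n_2\to\infty}\lim_{n_1\to\infty}\Gamma_{n_3,n_2,n_1}(A)
\]
can be achieved for all bounded $A$, while two limits are not enough. The full theorem consists of thirty sharp classifications. We prove all of them, with the same input information and in the same models of computation. The theorem belongs to the authors of \cite{BCHNS}. Our contribution is the proof, which rests on three observations.

\begin{description}
\item[\normalfont\itshape Searching for approximate eigenvectors] Suppose the off-diagonal decay of $A$ is known. List the rational points $z$ for which a rational vector with small residual has been found. The list only grows, so it converges by compactness. Restricting the supports of the vectors gives the essential spectrum, and keeping the vectors gives approximate eigenvectors.

\item[\normalfont\itshape One limit finds the decay] Every bounded matrix has some off-diagonal decay, and this decay can be found by guesses that are eventually correct. Each algorithm for known decay therefore gives an algorithm for unknown decay with one more limit.

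\item[\normalfont\itshape A product of two matrices hides a limit] The products $BC$ and $CB$ have the same non-zero spectrum. However, each entry of $BC$ may depend on finitely many data while the entries of $CB$ depend on infinitely many. This turns a weighted shift and a diagonal matrix, which need two limits, into operators that need three.
\end{description}

\section{The main results}

The classification is stated as Theorem \ref{main} and proved in \S\ref{proof}. No result about the SCI is quoted in the proof. The following table compares it with the original argument.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.22\textwidth}|p{0.40\textwidth}|p{0.27\textwidth}}
Task & In \cite[\S10]{BCHNS} & Here\\ \hline
Unknown decay & A separate tower for each problem & Proposition \ref{lift}\\
Spectrum with error control, eigenvectors & Local minimisation on grids, its error analysis, an $LDL^*$ factorisation & One search (\S\ref{sec:sp})\\
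Essential spectrum, membership & A norm formula in the Calkin algebra; voting on squares and separated intervals to prevent oscillation & One decreasing sequence of open sets (\S\ref{sec:ess})\\
Two or three limits are necessary & Five inductive counterexamples, two category arguments, three different encodings of $0$--$1$ matrices & One category argument and one factorisation (\S\ref{sec:lower})
\end{tabular}
\end{center}

Most of our algorithms are exhaustive searches and, unlike those of \cite{BCHNS}, are not meant for numerical use. The separate theorems of \cite{BCHNS} on Schr\"odinger operators and linear systems are not considered.

\section{Connections to previous work}

\begin{description}
\item[\itshape Spectral computations] A.~C.~Hansen \cite{Hansen} introduced the SCI and gave the three-limit algorithm. The functions $\gamma_p$ below, and the passage from pseudospectra to spectra, come from that work. Algorithms with error control are developed further in \cite{CRH,CH}, and spectral enclosures in \cite{CCL}. Our treatment of compact operators is the classical finite section method, as in \cite{BCHNS}. Proposition \ref{nomin} is known: see J.~Globevnik \cite{Globevnik}, A.~B\"ottcher \cite{Bottcher} and E.~Shargorodsky \cite{Shargorodsky}. We prove it by the averaging argument that \cite{Bottcher} credits to A.~Daniluk.

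\item[\itshape Lower bounds] Shifts with long runs of ones, $2\times2$ blocks of ones with a receding corner, and the use of Baire category all appear in \cite{BCHNS}, and we reuse them. Lemma \ref{baire} is a form of the classical argument for the third level of the Borel hierarchy; compare \cite[\S23]{Kechris} and \cite[\S10.6]{BCHNS}. The closest earlier simplification we know is due to M.~J.~Colbrook \cite{Colbrook}. He identifies the SCI and Baire hierarchies for certain combinatorial problems, which are then embedded into spectral problems. Here that identification is not needed, and a single factorisation supplies all the embeddings at the third level. The subject is also treated in the monograph \cite{Book}. We have not had access to its text, so our comparisons are with the cited papers.

\item[\itshape Computability theory] It is standard in computable analysis to describe a closed set by listing a dense sequence in it, or the discs that meet it. For spectra of self-adjoint operators see \cite{PER,BD}. Proposition \ref{lift} applies the idea of J.~Shoenfield's limit lemma \cite{Shoenfield} to off-diagonal decay. E.~Neumann and A.~Pauly \cite{NP} relate the SCI to computable analysis in general.
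\end{description}

\section{The SCI hierarchy and towers of algorithms}

We recall the notions of \cite[\S6]{BCHNS}. A computational problem $\{\Xi,\Omega\}$ is a map $\Xi$ from a set $\Omega$ to a metric space $(\Mcal,d)$, together with a set $\Lambda$ of functions $\Omega\to\C$, called evaluations. For us $\Mcal$ is either the space of non-empty compact subsets of $\C$ with the Hausdorff metric, or $\{\No,\Yes\}$ with the discrete metric and the order $\No<\Yes$.

\begin{definition}[Algorithms and towers]\label{alg}
A map $\Gamma:\Omega\to\Mcal$ is a \emph{general algorithm} if each $A\in\Omega$ has a finite set $\Lambda_\Gamma(A)\subset\Lambda$ such that every $B\in\Omega$ agreeing with $A$ on $\Lambda_\Gamma(A)$ satisfies $\Lambda_\Gamma(B)=\Lambda_\Gamma(A)$ and $\Gamma(B)=\Gamma(A)$. A \emph{tower of height $k$} is a family of general algorithms with
\[
\Xi(A)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(A),\qquad A\in\Omega,
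\]
where all the limits exist in $\Mcal$. We write $\Gamma_{n_k}(A)$ for the result of the inner $k-1$ limits.
\end{definition}

\begin{definition}[The hierarchy]
For $k\ge1$, a problem is in $\Delta_{k+1}$ if it has a tower of height $k$. It is in $\Delta_1$ if it has a tower of height one with $d(\Gamma_n(A),\Xi(A))\le2^{-n}$. A set-valued problem is in $\Sigma_k$, respectively $\Pi_k$, if it has a tower of height $k$ with
\[
\sup_{w\in\Gamma_n(A)}\dist(w,\Xi(A))\le2^{-n},\qquad\text{respectively}\qquad\sup_{w\in\Xi(A)}\dist(w,\Gamma_n(A))\le2^{-n}.
\]
A decision problem is in $\Pi_k$ if it has a tower of height $k$ with $\Gamma_n(A)$ non-increasing in $n$. The class $\Sigma_1^{\mathrm{eigv}}$ asks for a $\Sigma_1$ tower for the spectrum that also returns, for each $\lambda\in\Gamma_n(A)$, a vector $x$ with $\|Ax-\lambda x\|\le2^{-n}$ and $|\|x\|-1|\le2^{-n}$.
\end{definition}

The superscript $G$ allows all general algorithms. The superscript $A$ (arithmetic) requires the tower to be run by one Turing or Blum--Shub--Smale machine that takes the indices as input.

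\begin{remark}[Inexact input]
We call the elements of $\Q+i\Q$ \emph{rational}. By a \emph{program} we mean a Turing machine that can request a rational approximation, of any prescribed accuracy, to any evaluation and to the parameters $\epsilon$ and $z$ below. The approximations are arbitrary, but are fixed as part of the input. This is the $\Delta_1$-information of \cite{BCHNS}. All our towers are given by programs, and all our lower bounds allow exact input. Since exact input can be rounded, the results hold in both machine models, with exact or inexact input.
\end{remark}

\section{Main theorem on the bounded computational spectral problem}

Let $P_m$ be the orthogonal projection onto the span of the first $m$ canonical basis vectors $e_1,\dots,e_m$. We put $\|B^{-1}\|=\infty$ if $B$ is not invertible. Fix $\epsilon>0$, an integer $N\ge0$ and $z\in\C$. The four problem functions are
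\begin{align*}
\Xs(A)&=\spc(A), & \Xe(A)&=\spe(A)=\{w: A-w\text{ is not Fredholm}\},\\
\Xp(A)&=\overline{\{w:\|(A-w)^{-2^N}\|>\epsilon^{-2^N}\}}, & \Xz(A)&=\Yes\ \text{ if and only if }z\in\spc(A).
\end{align*}
We write $\Om B$, $\Om N$, $\Om{SA}$, $\Om C$ and $\Om D$ for the bounded operators on $l^2(\N)$ that are, respectively, arbitrary, normal, self-adjoint, compact and real diagonal. For $\Xz$ we assume that $z$ is real on $\Om{SA}$ and $\Om D$, and that $z\ne0$ on $\Om C$.

\begin{definition}[Dispersion]
Given $f:\N\to\N$ with $f(m)>m$, let $\Omega_f$ consist of the $A\in\Om B$ with
\[
D_{f,m}(A):=\max\{\|(I-P_{f(m)})AP_m\|,\ \|(I-P_{f(m)})A^*P_m\|\}\to0\qquad(m\to\infty).
\]
\end{definition}

\begin{definition}[Resolvent control]
Let $g:[0,\infty)\to[0,\infty)$ be continuous, with $0<g(t)\le t$ for $t>0$ and $g(t)\to\infty$ as $t\to\infty$. Let $\Omega_g$ consist of the $A\in\Om B$ with $\|(A-w)^{-1}\|^{-1}\ge g(\dist(w,\spc(A)))$ for all $w\in\C$. Put $\Omega_{fg}=\Omega_f\cap\Omega_g$.
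\end{definition}

\begin{remark}[Available information]
Algorithms read the matrix entries of $A$. For classes defined by $f$ or $g$ they may also read the values of $f$, or of $g$ at positive rationals. For the $\Sigma_1$ results only, they are given a rational null sequence $c_m\ge D_{f,m}(A)$ and, if the problem is $\Xp$ with $N>0$, a bound $M\ge\|A\|$. These are the conventions of \cite[Remarks 7.3 and 7.6]{BCHNS}.
\end{remark}

\begin{theorem}[{\cite[Theorem 7.5]{BCHNS}}]\label{main}
The problems are classified as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & \text{\rm(i) }\Xs & \text{\rm(ii) }\Xe & \text{\rm(iii) }\Xp & \text{\rm(iv) }\Xz\\ \hline
\Om B & \Pi_3&\Pi_3&\Sigma_2&\Pi_3\\
\Omega_g,\ \Om N,\ \Om{SA} & \Sigma_2&\Pi_3&\Sigma_2&\Pi_3\\
\Omega_f & \Pi_2&\Pi_2&\Sigma_1&\Pi_2\\
\Omega_{fg},\ \Omega_f\cap\Om N,\ \Om D & \Sigma_1&\Pi_2&\Sigma_1&\Pi_2\\
\Om C & \Delta_2&\text{--}&\Delta_2&\Pi_2
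\end{array}
\]
An entry $\Sigma_k$ or $\Pi_k$ means that the problem is in $\Sigma_k^A$ or $\Pi_k^A$, respectively, and is not in $\Delta_k^G$. An entry $\Delta_2$ means that it is in $\Delta_2^A$ and is not in $\Sigma_1^G\cup\Pi_1^G$. Moreover, $\{\Xs,\Omega_f\cap\Om N\}\in\Sigma_1^{A,\mathrm{eigv}}$.
\end{theorem}

\begin{remark}
In parts (ii)--(iv) of \cite[Theorem 7.5]{BCHNS} the entries for $\Omega_{fg}$ are printed with $\Xs$. As the proofs there show, the problem function of the respective part is meant.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with three short propositions. For an integer $p\ge1$ put
\begin{equation}\label{gamma}
\gamma_p(w,A)=\inf\big\{\|T^px\|:\ \|x\|=1,\ T\in\{A-w,(A-w)^*\}\big\}.
\end{equation}
An operator is invertible exactly when it and its adjoint are bounded below, so $\gamma_p(w,A)=\|(A-w)^{-p}\|^{-1}$. In particular, $\gamma_p(w,A)=\dist(w,\spc(A))^p$ for normal $A$. From \eqref{gamma} we also get
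\begin{equation}\label{basic}
\begin{gathered}
|\gamma_p(w,A)-\gamma_p(v,B)|\le\|(A-w)^p-(B-v)^p\|,\\
\gamma_p(w,A)\ge(|w|-\|A\|)^p\quad\text{for }|w|\ge\|A\|.
\end{gathered}
\end{equation}

\begin{proposition}\label{nomin}
The function $\gamma_p(\cdot,A)$ vanishes at each of its local minima.
\end{proposition}

\begin{proof}
Let $w\notin\spc(A)$ and $R=(A-w)^{-1}$. For small $\zeta$ we have the power series $(A-w-\zeta)^{-p}=R^p+p\zeta R^{p+1}+\cdots$. For small $r>0$ and all $x$, Parseval's identity gives
\[
\frac1{2\pi}\int_0^{2\pi}\|(A-w-re^{i\theta})^{-p}x\|^2\,d\theta\ge\|R^px\|^2+r^2\|R^{p+1}x\|^2\ge\Big(1+\frac{r^2}{\|A-w\|^2}\Big)\|R^px\|^2 .
\]
Taking the supremum over unit vectors, we find a point $v$ with $|v-w|=r$ and $\|(A-v)^{-p}\|>\|R^p\|$.
\end{proof}

Consider a statement about the input and finitely many rational parameters. We call it \emph{verifiable} if some program halts exactly when it is true. A strict inequality is verifiable when both sides can be computed to any accuracy. Countably many verifications can be run in parallel, by running the first $n$ of them for $n$ steps, for $n=1,2,\dots$. Hence the parameters satisfying a verifiable statement can be listed, and their existence is again verifiable.

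A \emph{test vector} is a finitely supported unit vector with rational entries. By stereographic projection, test vectors are dense in the unit sphere of every coordinate subspace.

\begin{proposition}\label{list}
Let $U\subset\C$ be a non-empty bounded open set, depending on the input and possibly on an index. If $w\in U$ is verifiable for rational $w$, then a program computes finite sets $\Gamma_n\subset U$ that converge to $\overline U$.
\end{proposition}

\begin{proof}
List the rational points $w_1,w_2,\dots$ of $U$ and put $\Gamma_n=\{w_1,\dots,w_n\}$. These sets increase, and their union is dense in the compact set $\overline U$.
\end{proof}

\begin{proposition}\label{lift}
Let $\Omega\subset\Om B$. Suppose that a single program, which may read $f$, $(c_m)$ and $M$, gives a $\Sigma_k$ tower for $\Xi$ on $\Omega\cap\Omega_f$ for every $f$ and all valid $(c_m)$ and $M$. Then $\{\Xi,\Omega\}\in\Sigma_{k+1}^A$, without these data. The same holds with $\Pi$ in place of $\Sigma$.
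\end{proposition}

\begin{proof}
Let $A\in\Omega$. Let $M$ be the least positive integer with $\|A\|\le M$, and let $f(m)$ be the least $l>m$ with
\[
\|(I-P_l)AP_m\|\le1/m\quad\text{and}\quad\|(I-P_l)A^*P_m\|\le1/m .
\]
Such an $l$ exists because $AP_m$ and $A^*P_m$ have finite rank. Together with $c_m=1/m$, these are valid data for $A$. The failure of a candidate for $M$ or $f(m)$ is verifiable, since $\|B\|>t$ means that $|\langle Bx,y\rangle|>t$ for some test vectors $x,y$. Define the \emph{$n$th guess} to be the least candidate whose failure is not verified within $n$ steps. The true value is never rejected, and each of the finitely many smaller candidates eventually is. So each guess is computable, and is correct for large $n$.

To compute $\Gamma_{n_k,\dots,n_1,n}(A)$, run the given program for $\Gamma_{n_k,\dots,n_1}(A)$ for $n$ steps, using $c_m=1/m$ and the $n$th guesses for $f$ and $M$. If it has not returned an element of $\Mcal$, return a fixed one. The run with the true data is finite and reads finitely many values. Hence $\Gamma_{n_k,\dots,n_1,n}(A)=\Gamma_{n_k,\dots,n_1}(A)$ for large $n$. The remaining limits, and the one-sided control of the last one, are unchanged.
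\end{proof}

The proof now runs as follows. For all $f$ and $g$ we have
\begin{equation}\label{incl}
\Om{SA}\subset\Om N\subset\Omega_g\subset\Om B,\qquad\Om D\subset\Omega_f\cap\Om N\subset\Omega_{fg}\subset\Omega_f,\qquad\Om C\subset\Omega_f .
\end{equation}
In \S\S\ref{sec:comp}--\ref{sec:ess} we prove the upper bounds in the last three rows of the table, by programs that depend on $f$ only through its values. Proposition \ref{lift} then turns the third and fourth rows into the first and second. All lower bounds are proved in \S\ref{sec:lower}.

\subsection{Compact operators}\label{sec:comp}

We show that $\{\Xs,\Om C\}$ and $\{\Xp,\Om C\}$ are in $\Delta_2^A$. Take $p=2^N$ for the pseudospectrum, and take $p=1$, $\epsilon=0$ for the spectrum. By Proposition \ref{nomin}, the set to be computed is in both cases
\[
K=\{w:\gamma_p(w,A)\le\epsilon^p\}.
\]
Compute a rational matrix $A_n=P_nA_nP_n$ with $\|A_n-P_nAP_n\|\le1/n$, and a rational $t_n\in[\epsilon^p+1/n,\epsilon^p+2/n]$. Put
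\[
h_n=\gamma_p(\cdot,A_n),\qquad\Gamma_n(A)=\{w\in n^{-1}(\Z+i\Z):h_n(w)\le t_n\}.
\]
This set contains $0$. By \eqref{basic} it lies in a disc whose radius is computable, and it is bounded uniformly in $n$. Let $B$ be the upper left $(n+1)\times(n+1)$ corner of $(A_n-w)^p$. Then $h_n(w)>t_n$ exactly when the rational matrix $B^*B-t_n^2I$ is positive definite, which is decided by the signs of its leading minors. So a program computes $\Gamma_n(A)$.

Since $A$ is compact, $\|A_n-A\|\to0$, and $h_n\to\gamma_p(\cdot,A)$ locally uniformly. Hence every cluster point of a sequence $w_n\in\Gamma_n(A)$ lies in $K$. It remains to show that $\dist(\lambda,\Gamma_n(A))\to0$ for all $\lambda$ in a dense subset of $K$.

If $\epsilon>0$, take $\lambda$ with $\gamma_p(\lambda,A)<\epsilon^p$. A grid point nearest to $\lambda$ then lies in $\Gamma_n(A)$ for large $n$.

If $\epsilon=0$, we may assume $\lambda\neq0$, so that $\lambda$ is isolated in $\spc(A)$. Take an arbitrarily small closed disc about $\lambda$ whose boundary avoids $\spc(A)$. For large $n$, the value $h_n(\lambda)$ is smaller than all boundary values of $h_n$. By Proposition \ref{nomin}, $h_n$ then has a zero in the disc. Since $h_n$ is $1$-Lipschitz, a grid point nearest to this zero lies in $\Gamma_n(A)$. \qed

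\subsection{Pseudospectrum}\label{sec:ps}

We show that $\{\Xp,\Omega_f\}\in\Sigma_1^A$. For $T\in\{A-w,(A-w)^*\}$ we have
\begin{equation}\label{tail}
\|Ty-P_{f(m)}Ty\|\le D_{f,m}(A)\|y\|,\qquad y\in\Ran P_m .
\end{equation}
Let $w$ be rational and let $y$ be a finitely supported rational vector. Using \eqref{tail} and $(c_m)$, we can approximate $Ty$ to any accuracy $\eta$ by another such vector. Doing this $p$ times gives $T^py$ with error at most $\eta\sum_{j=0}^{p-1}(M+|w|)^j$. For $p=1$ the bound $M$ is not used. The infimum in \eqref{gamma} may be taken over test vectors, and so
\begin{equation}\label{ver}
\gamma_p(w,A)<t\quad\text{is verifiable}
\end{equation}
whenever $t$ can be computed to any accuracy. Now apply Proposition \ref{list} to $U=\{w:\gamma_p(w,A)<\epsilon^p\}$ with $p=2^N$. This set contains $\spc(A)$, is open and bounded by \eqref{basic}, and has closure $\Xp(A)$. \qed

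\subsection{Spectrum with error control}\label{sec:sp}

We show that $\{\Xs,\Omega_{fg}\}\in\Sigma_1^A$ and $\{\Xs,\Omega_f\cap\Om N\}\in\Sigma_1^{A,\mathrm{eigv}}$. The open sets $V_n=\{w:\gamma_1(w,A)<g(2^{-n})\}$ satisfy
\begin{equation}\label{Vn}
\spc(A)\subset V_n\subset\{w:\dist(w,\spc(A))<2^{-n}\}.
\end{equation}
Indeed, by \eqref{basic}, $\gamma_1(\cdot,A)$ attains a positive minimum on $\{w:\dist(w,\spc(A))\ge2^{-n}\}$. By Proposition \ref{nomin} it does so at distance exactly $2^{-n}$, so the minimum is at least $g(2^{-n})$. No monotonicity of $g$ is needed.

By \eqref{Vn}, an open disc with rational centre $v$ and rational radius $r$ meets $\spc(A)$ exactly when $|w-v|+2^{-n}<r$ for some $n$ and some rational $w\in V_n$. This is verifiable by \eqref{ver}. So we can list all such discs that meet $\spc(A)$, say $O_1,O_2,\dots$. For each $j\le n$, search for a rational point $\lambda_{j,n}$ in the non-empty open set $O_j\cap V_n$, and put
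\[
\Gamma_n(A)=\{\lambda_{1,n},\dots,\lambda_{n,n}\}.
\]
These points lie within $2^{-n}$ of $\spc(A)$. Conversely, for any $\eta>0$, finitely many $O_j$ of diameter less than $\eta$ cover $\spc(A)$, and each of them meets $\Gamma_n(A)$ for large $n$. Thus $\Gamma_n$ is a $\Sigma_1$ tower.

For normal $A$ take $g(t)=t$. Since $\|(A-w)^*x\|=\|(A-w)x\|$, the verification of $\lambda_{j,n}\in V_n$ has found a test vector $x$ with $\|(A-\lambda_{j,n})x\|<2^{-n}$. Return it with $\lambda_{j,n}$. \qed

\subsection{Spectrum, essential spectrum and membership}\label{sec:ess}

We show that $\Xs$, $\Xe$ and $\Xz$ are in $\Pi_2^A$ on $\Omega_f$, without using $(c_m)$ or $M$. Put $H_k=l^2(\N)$ if $\Xi=\Xs$, and $H_k=\Ran(I-P_k)$ if $\Xi=\Xe$. Let $\rho_k(w)$ be the infimum in \eqref{gamma} with $p=1$ and $x$ restricted to $H_k$. The functions $\rho_k$ are continuous, non-decreasing in $k$, and at least $|w|-\|A\|$. Moreover,
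\begin{equation}\label{zero}
\Xi(A)=\{w:\rho_k(w)=0\text{ for all }k\}.
\end{equation}
For the spectrum this is clear. For the essential spectrum put $T=A-w$. If $T$ and $T^*$ are bounded below on $H_k$, which has finite codimension, then both have closed range and finite-dimensional kernel, so $T$ is Fredholm. Conversely, if $T$ is Fredholm, then $RT=I+C$ with $R$ bounded and $C$ compact. Since $\|C(I-P_k)\|\to0$, the operator $T$ is bounded below on $H_k$ for large $k$. The same applies to $T^*$.

Let $U_k$ be the set of $w\in\C$ such that
\[
\|P_{f(m)}Tx\|<1/k
\]
for some $m\ge k$, some test vector $x\in H_k\cap\Ran P_m$ and some $T\in\{A-w,(A-w)^*\}$. The sets $U_k$ are open and decreasing. Each inequality involves finitely many entries of $A$, so $w\in U_k$ is verifiable. By \eqref{zero}, the density of test vectors, and \eqref{tail},
\[
\Xi(A)\subset U_k\subset\overline{U_k}\subset\{w:\rho_k(w)\le\delta_k\},\qquad\delta_k:=\frac1k+\sup_{m\ge k}D_{f,m}(A)\to0 .
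\]
In particular, $U_k$ is non-empty and bounded. If $w$ lies in every $\overline{U_k}$, then $\rho_j(w)\le\rho_k(w)\le\delta_k$ for all $j\le k$, so $w\in\Xi(A)$. Thus the compact sets $\overline{U_k}$ decrease to $\Xi(A)$, and hence converge to it in the Hausdorff metric. Proposition \ref{list} gives sets $\Gamma_{k,n}(A)\to\overline{U_k}$, and these form a $\Pi_2$ tower.

For $\Xz$, take the sets $U_k$ belonging to the spectrum. Let $\Gamma_{k,n}(A)=\Yes$ if $z\in U_k$ is verified within $n$ steps, and $\No$ otherwise. The limit in $n$ is the truth value of $z\in U_k$, which decreases to $\Xz(A)$. \qed

\subsection{Lower bounds}\label{sec:lower}

Call a family of operators $A_s$, indexed by a topological space, \emph{admissible} if each matrix entry is a locally constant function of $s$. In the families below, any further data $f$, $g$, $(c_m)$, $M$ can be taken independent of $s$. By Definition \ref{alg},
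\begin{equation}\label{cont}
s\mapsto\Gamma(A_s)\ \text{ is locally constant for every general algorithm }\Gamma .
\end{equation}
We use three index spaces. The first is the one-point compactification $\Nbar=\N\cup\{\infty\}$. The others are the product spaces $X=\Nbar^{\N}$ and $Y=\{0,1\}^{\N}$, where we regard the points of $Y$ as sets $E\subset\N$. For $s\in X$ put $E_s=\{i:s_i=\infty\}$.

A set $E\subset\N$ is \emph{thick} if it contains arbitrarily long runs of consecutive integers. A map $\Psi:Y\to\Mcal$ is \emph{separating} if $d(\Psi(E),\Psi(E'))\ge1$ whenever $E$ is finite and $E'$ is thick. A map $\Phi:X\to\Mcal$ is \emph{separating} if $d(\Phi(s),\Phi(s'))\ge1$ whenever $E_s$ is finite and $E_{s'}$ is thick.

\begin{lemma}\label{baire}
A separating map on $X$ is not an iterated pointwise limit $\lim_m\lim_n\Phi_{m,n}$ of continuous maps. A separating map on $Y$ is not a pointwise limit of continuous maps.
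\end{lemma}

\begin{proof}
Suppose that $\Phi=\lim_m\Phi_m$ and $\Phi_m=\lim_n\Phi_{m,n}$, with $\Phi_{m,n}$ continuous on $X$. Let $L$ be the closed $\frac12$-neighbourhood of $\{\Phi(s):E_s\text{ finite}\}$. For each $k$, the closed sets
\[
C_{m,l}=\{s\in X:\Phi_{m,n}(s)\in L\text{ for all }n\ge l\},\qquad m\ge k,\ l\ge1,
\]
cover $\{s:E_s\text{ finite}\}$.

We build a sequence $s$ in stages, starting from the empty word. At stage $k$ we have a finite word $\sigma$ with letters in $\Nbar$. The sets above cover $\sigma\N^{\N}$, the set of continuations of $\sigma$ by finite letters, which is completely metrisable. By the Baire category theorem, some $C_{m_k,l_k}$ with $m_k\ge k$ contains $\sigma\tau\N^{\N}$ for a finite word $\tau$. Being closed in $X$, it contains all of $\sigma\tau X$. Replace $\sigma$ by $\sigma\tau$ followed by $k$ letters $\infty$, and go to the next stage.

The resulting $s$ has $E_s$ thick and lies in every $C_{m_k,l_k}$. Hence $\Phi_{m_k}(s)\in L$ for all $k$, and so $\Phi(s)\in L$. Thus $\Phi$ is not separating.

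If $\Psi=\lim_m\Psi_m$ with $\Psi_m$ continuous on $Y$, then $\Psi(E_s)=\lim_m\lim_n\Psi_m(\{i:s_i>n\})$. The map $s\mapsto\{i:s_i>n\}$ is continuous, so the first part shows that $\Psi$ is not separating.
\end{proof}

By \eqref{cont} and the lemma, an admissible family in $\Omega$ on which $\Xi$ is separating proves that $\{\Xi,\Omega\}\notin\Delta_2^G$ if it is indexed by $Y$, and that $\{\Xi,\Omega\}\notin\Delta_3^G$ if it is indexed by $X$.

Two conventions shorten the examples. First, except on $\Om C$, it suffices to treat $\Xz$ for $z=1$. Indeed, adding $(z-1)I$ preserves dispersion and normality, and for real $z$ it preserves $\Om{SA}$ and $\Om D$. Second, for self-adjoint $A$ the set $\Xp(A)$ is the closed $\epsilon$-neighbourhood of $\spc(A)$. In Steps I and IV we therefore treat $\Xs$ as the case $\epsilon=0$, and we put $a=1+\epsilon$. We write $uu^*$ for the operator $x\mapsto\langle x,u\rangle u$.

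\medskip
\textbf{Step I:} \emph{$\Xs$ and $\Xp$ are not in $\Delta_1^G$ on $\Om D$, and not in $\Sigma_1^G\cup\Pi_1^G$ on $\Om C$.}
Let $(A_j)_{j\in\Nbar}$ be admissible, with $\Xi(A_j)=K$ for all finite $j$ and $\Xi(A_\infty)=K_\infty$. For a tower of height one, \eqref{cont} shows that each $\Gamma_n(A_\infty)$ equals $\Gamma_n(A_j)$ for some finite $j$. Letting $n\to\infty$, we see that a $\Sigma_1$ tower forces $K_\infty\subset K$ and a $\Pi_1$ tower forces $K\subset K_\infty$.

Put $e_\infty=0$. The diagonal operators $ae_je_j^*$ have spectrum $\{0,a\}$ for finite $j$, and $\{0\}$ for $j=\infty$. This excludes $\Pi_1^G$, and hence $\Delta_1^G$. The compact operators $a(e_1+e_{j+1})(e_1+e_{j+1})^*$ have spectrum $\{0,2a\}$ for finite $j$, and $\{0,a\}$ for $j=\infty$. Since $a>\epsilon$, neither inclusion holds.

\medskip
\textbf{Step II:} \emph{The problems $\{\Xs,\Omega_f\}$, $\{\Xe,\Om D\}$, $\{\Xz,\Om D\}$ and $\{\Xz,\Om C\}$ are not in $\Delta_2^G$.}
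Let $Se_i=e_{i+1}$ and $W=\diag(1+1/i)$. Let $Q_E$ be the orthogonal projection onto the coordinates in $E$. The families
\begin{equation}\label{two}
SQ_E\in\Omega_f,\qquad W(2I-Q_E)\in\Om D\qquad(E\in Y)
\end{equation}
are admissible.

If $E$ is finite, then $SQ_E$ is nilpotent and has spectrum $\{0\}$. If $E$ is thick, then all its powers have norm one, so its spectral radius is one. Thus $\Xs$ is separating on the first family.

If $E$ is finite, then $W(2I-Q_E)$ has essential spectrum $\{2\}$, and $1$ is not in its spectrum. If $E$ is infinite, then $1$ is in its essential spectrum. Thus $\Xe$ and $\Xi^1_{\mathrm{sp}}$ are separating on the second family.

For $\Om C$, let $v_E=\sum_k2^{-k}e_{i_k}$, where $i_1<i_2<\cdots$ are the elements of $E$. The family $3z\,v_Ev_E^*$ is admissible, and its spectrum is $\{0,z(1-4^{-|E|})\}$. This contains $z$ exactly when $E$ is infinite.

\medskip
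\textbf{Step III:} \emph{The problems $\{\Xs,\Om B\}$, $\{\Xe,\Om{SA}\}$ and $\{\Xz,\Om{SA}\}$ are not in $\Delta_3^G$.}
Fix a second labelling $(b_{i,j})_{i\ge1,\,j\ge0}$ of the canonical basis, and put $b_{i,\infty}=0$. For $s\in X$ define
\[
J_s^{\pm}e_i=b_{i,0}\pm b_{i,s_i}.
\]
These columns have norm at most $\sqrt2$, and have disjoint supports for different $i$. So $J_s^\pm$ are bounded, and
\begin{equation}\label{fact}
(J_s^+)^*J_s^-=Q_{E_s},\qquad(J_s^+)^*J_s^+=2I-Q_{E_s}.
\end{equation}
Row $(i,j)$ of $J_s^\pm$ depends only on whether $s_i=j$, and this is a locally constant condition. Hence $J_s^\pm B(J_s^+)^*$ is admissible for every fixed bounded $B$. Consider
\begin{equation}\label{three}
J_s^-S(J_s^+)^*\in\Om B,\qquad J_s^+W(J_s^+)^*\in\Om{SA}\qquad(s\in X).
\end{equation}

We now use Jacobson's lemma: in a unital complex algebra, $BC$ and $CB$ have the same non-zero spectrum. (If $\lambda\ne0$ and $R$ inverts $\lambda-BC$, then $\lambda^{-1}(1+CRB)$ inverts $\lambda-CB$.) By Atkinson's theorem $\spe$ is the spectrum in the Calkin algebra, so the lemma applies to essential spectra too. By \eqref{fact}, the operators \eqref{three} therefore have the same non-zero spectra and non-zero essential spectra as the operators \eqref{two} with $E=E_s$.

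So the first operator has spectrum $\{0\}$ if $E_s$ is finite, and spectral radius one if $E_s$ is thick. If $E_s$ is finite, the second operator has essential spectrum inside $\{0,2\}$ and does not have $1$ in its spectrum. If $E_s$ is thick, it has $1$ in its essential spectrum. All three problem functions are therefore separating on $X$.

\medskip
\textbf{Step IV:} \emph{$\Xs$ and $\Xp$ are not in $\Delta_2^G$ on $\Om{SA}$.}
For $E\in Y$ define $s\in X$ by $s_i=\min\{j\in E:j\ge i\}$, where $\min\emptyset=\infty$. Put $A_E=aJ_s^+(J_s^+)^*$. Whether $s_i=j$ depends only on $E\cap[1,j]$, so this family is admissible. Its non-zero spectrum is that of $a(2I-Q_{E_s})$. If $E$ is finite, then some $s_i$ is infinite, and $a\in\spc(A_E)$. If $E$ is infinite, then $\spc(A_E)\subset\{0,2a\}$, and $\dist(a,\Xi(A_E))\ge a-\epsilon=1$. So $\Xi$ is separating.

\medskip
By \eqref{incl}, Steps I--IV give every lower bound in the table. This completes the proof of Theorem \ref{main}. \qed

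\begin{remark}[Two supplements]
The theorem in \cite{BCHNS} is followed by two further claims, and both can be read off from the above. First, the lower bounds on $\Om C$ hold for self-adjoint compact operators (with $z$ real), because our examples are self-adjoint.

Second, $\{\Xp,\Omega_f\}\in\Delta_2^A$ even without $(c_m)$ and $M$. In \S\ref{sec:comp}, put $n_0=n$ and $n_{j+1}=f(n_j)$. Redefine $h_n(w)$ as the least singular value of $P_{n_p}T\cdots P_{n_1}T$ on $\Ran P_n$, minimised over $T\in\{A_{n_p}-w,(A_{n_p}-w)^*\}$. Replace $A_{n_p}$ by $A$, and then delete $P_{n_p},\dots,P_{n_1}$ in turn. By \eqref{tail}, this changes $h_n$ by $o(1)$, locally uniformly in $w$. The resulting functions decrease to $\gamma_p(\cdot,A)$, so $h_n\to\gamma_p(\cdot,A)$ locally uniformly by Dini's theorem. Also $h_n(w)\ge(|w|-\|A_{n_p}\|)^p$ for $|w|\ge\|A_{n_p}\|$. The argument for $\epsilon>0$ in \S\ref{sec:comp} now applies, once the finitely many empty outputs are replaced by $\{0\}$.
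\end{remark}

\end{document}
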